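# A short proof of Walsh's theorem on horofunctions of dihedral Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walsh determined the horofunction compactification and the Busemann points of a dihedral Artin group, for the Artin generators and for the dual generators. We give one short, self-contained proof for both generating sets. The group acts on the proposed compactification by prepending letters to words, and a single lemma about first letters yields both the word metric and the injectivity of the parametrisation. The proof applies unchanged to the circular groups $G(m,\ell)$ with $m,\ell\ge2$.

## 1. Introduction

Let $G$ be a finitely generated group with word metric $d$, and put $h_y=d(\cdot,y)-d(e,y)$. The *horofunction compactification* $\mathcal M$ is the closure of $\{h_y:y\in G\}$ in $\mathbb Z^G$ under pointwise convergence. Its elements other than the $h_y$ are the *horofunctions*.

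Along a geodesic ray $(y_n)$ the functions $h_{y_n}$ converge, because $d(x,y_n)-n$ is non-increasing and bounded below. Such limits are the *Busemann points*. For graphs this agrees with Rieffel's definition [6]; see [9].

### Previous results

The dihedral Artin group is $A_k=\langle a,b\mid aba\cdots=bab\cdots\rangle$, with $k\ge3$ letters on each side. Webster and Winchester [9] showed that braid groups have non-Busemann horofunctions. Mairesse and Mathéus [5] described the geodesics of $A_k$. Walsh [8] then determined $\mathcal M$ and its Busemann points for $A_k$, with both the Artin and the dual generators.

Walsh's is the only proof I know. It relies on the Garside normal form, the geodesic algorithm of [5], and the detour-cost criterion for Busemann points from [1].

### The theorem

Fix $m,\ell\ge2$ and consider the *circular group* (see [2, §5])
$$G=G(m,\ell)=\langle\, s_i\ (i\in\mathbb Z/m)\ \mid\ s_is_{i+1}\cdots s_{i+\ell-1}\text{ is independent of }i\,\rangle,$$
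with the word metric given by the $s_i^{\pm1}$. Then $G(2,k)$ is $A_k$ with its Artin generators, and $G(k,2)$ is $A_k$ with its dual generators.

A positive word splits uniquely into *runs*, its maximal subwords of the form $s_is_{i+1}s_{i+2}\cdots$. Let $Z$ be the set of finite or infinite positive words whose runs all have length less than $\ell$. For $z\in Z$, let $\nu_j(z)\le\infty$ be the number of runs of length $j$.

Give $Z$ the topology of letterwise convergence, padding finite words with blanks. With $\overline{\mathbb Z}=\mathbb Z\cup\{\pm\infty\}$, the space
$$X=\overline{\mathbb Z}^{\,\ell}\times Z$$
is compact and metrisable. Write $\pm\boldsymbol\infty$ for the two constant infinite vectors.

For $1\le j<\ell$, the *gap* $p_j-p_{j+1}$ of a vector $p$ is defined unless $p_j=p_{j+1}=\pm\infty$. Call $(p,z)\in X$ *tight* if $p_j-p_{j+1}=\nu_j(z)$ for every defined gap. Define three spaces:

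- $\Omega'$ is the set of $(p,z)\in X$ such that $p_j-p_{j+1}\ge\nu_j(z)$ for every defined gap, with equality if $z$ is finite.
- $\Omega_0$ is the set of $(p,z)\in\Omega'$ with $p\in\mathbb Z^\ell$ and $z$ finite.
- $\Omega$ is the quotient of $\Omega'$ in which $\{+\boldsymbol\infty\}\times Z$ and $\{-\boldsymbol\infty\}\times Z$ are each collapsed to a point.

If $(p,z)\in\Omega'$, then $p_1\ge\dots\ge p_\ell$. If moreover $z$ is finite, then all defined gaps are finite, so either $(p,z)\in\Omega_0$ or $p=\pm\boldsymbol\infty$.

**Theorem.**

**(a)** *Formula (4) below defines a homeomorphism $\omega\mapsto\psi_\omega$ from $\Omega$ onto $\mathcal M$. It maps $\Omega_0$ onto $\{h_y:y\in G\}$.*

**(b)** *The function $\psi_\omega$ is a Busemann point if and only if $\omega$ is tight and $\omega\notin\Omega_0$. Moreover, a horofunction that is the limit of any edge path, geodesic or not, is a Busemann point.*

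**(c)** *Every horofunction is a Busemann point if and only if $\ell=2$.*

For $G(2,k)$, parts (a) and (b) contain Theorems 2.8 and 2.9 of [8]. For $G(k,2)$, parts (a) and (c) are the horofunction theorems of [8, §3]. Walsh's $p_i$ is our $p_{\ell-i}$, his canonical factors are our runs, and his $m_j$ is our $\nu_j$.

### What is new

The main contribution is the proof, which uses no outside result beyond elementary topology. It differs from [8] in three ways.

1. We let $G$ act on $X$ from the start. Then $\psi$ is well defined and continuous by construction, and questions about it can be translated to the identity.
2. One local statement, Lemma 3, gives both the length formula and injectivity. It replaces the algorithm of [5], the case analysis of its output, and the asymptotic comparison of horofunctions in [8, Lemma 2.6].
3. Tightness is necessary because every path to the limit must cross certain cosets of a cyclic subgroup. It is sufficient because one can write down a geodesic ray. Neither an analysis of general geodesics nor the detour cost is needed.

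As far as I know, the extension to all $G(m,\ell)$ and the second sentence of (b) are also new.

From [8] I keep the coordinates, the formula for $\psi$, the compactness argument, the approximation by initial runs, and the recovery of $p$ from powers of the Garside element. The normal form in Lemma 1 is classical and goes back to Garside [4]; we obtain it by van der Waerden's trick [7]. Proving a length formula by finding a descent is Fordham's method [3], which [8] uses for the dual generators.

## 2. The action

Let $\Delta=s_is_{i+1}\cdots s_{i+\ell-1}$, and let $\tau$ be the letter substitution $s_i\mapsto s_{i-\ell}$. Since $s_i\Delta=\Delta s_{i+\ell}$, we have $\Delta w=\tau(w)\Delta$ for every finite word $w$. Let $\varepsilon_1,\dots,\varepsilon_\ell$ be the standard basis of $\mathbb Z^\ell$, let $\mathbf 1$ be their sum, and put $\|p\|=\sum_j|p_j|$.

For $(p,z)\in X$ define
$$
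s_i(p,z)=\begin{cases}
(p+\varepsilon_j,\ s_iz)&\text{if the first run of $s_iz$ has length }j<\ell,\\
(p+\varepsilon_\ell,\ \tau z')&\text{if }s_iz=s_i\cdots s_{i+\ell-1}\,z'.
\end{cases}\tag{1}
$$
The first case produces exactly the words of $Z$ that begin with $s_i$. In the second case $z'$ is any word of $Z$ not beginning with $s_{i+\ell}$, so $\tau z'$ is any word of $Z$ not beginning with $s_i$. Hence (1) is a bijection of $X$, with inverse
$$
s_i^{-1}(p,z)=\begin{cases}
(p-\varepsilon_j,\ z')&\text{if $z=s_iz'$ and the first run of $z$ has length }j,\\
(p-\varepsilon_\ell,\ s_{i+1}\cdots s_{i+\ell-1}\,\tau^{-1}z)&\text{if $z$ does not begin with }s_i.
\end{cases}\tag{2}
$$
Both maps are continuous, since the case and the index $j$ depend only on the first $\ell$ letters of $z$. Let $o=(0,\varnothing)$, where $\varnothing$ is the empty word.

**Lemma 1.** *These maps define an action of $G$ on $X$, with $\Delta(p,z)=(p+\mathbf 1,\tau z)$. Every $x\in G$ is uniquely $z\Delta^r$ with $z\in Z$ finite and $r\in\mathbb Z$, and*
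$$xo=(\pi(x),z),\qquad\text{where }\ \pi_j(x)=r+\#\{\text{runs of $z$ of length}\ge j\}.\tag{3}$$
*The map $x\mapsto xo$ is a bijection from $G$ onto $\Omega_0$.*

*Proof.* Apply the letters of $s_i\cdots s_{i+\ell-1}$ to $(p,z)$ from right to left. Write $z=s_{i+\ell}\cdots s_{i+\ell+j-1}z'$ with $j$ maximal, so $0\le j<\ell$. The first $\ell-j$ steps add $\varepsilon_{j+1},\dots,\varepsilon_\ell$ and leave the word $\tau z'$, which does not begin with $s_{i+j}$. The remaining $j$ steps therefore add $\varepsilon_1,\dots,\varepsilon_j$ and leave $s_i\cdots s_{i+j-1}\tau z'=\tau z$. The result $(p+\mathbf 1,\tau z)$ is independent of $i$, so $G$ acts.

Given a word for $x$, replace each $s_i^{-1}$ by $s_{i+1}\cdots s_{i+\ell-1}\Delta^{-1}$ and move the powers of $\Delta$ to the right. Then repeatedly replace a subword $s_i\cdots s_{i+\ell-1}$ by $\Delta$ and move it to the right. This gives $x=z\Delta^r$.

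Now $\Delta^ro=(r\mathbf 1,\varnothing)$, and prepending a run of length $j$ adds $\varepsilon_1+\dots+\varepsilon_j$. This proves (3). Formula (3) matches the pairs $(z,r)$ bijectively with the points of $\Omega_0$, which gives uniqueness and the last assertion. ∎

We call $z$ *the word of* $x=z\Delta^r$. Whenever an infinite word $z\in Z$ is under discussion, $u_N$ denotes the prefix formed by its first $N$ runs. The counts $\nu_j(u_N)$ are non-decreasing in $N$ and tend to $\nu_j(z)$.

**Lemma 2.** *The closure of the orbit $\Omega_0$ in $X$ is $\Omega'$. In particular, $\Omega'$ is compact and $G$-invariant.*

*Proof.* Suppose points $(p^n,z^n)\in\Omega_0$ tend to $(p,z)$. Every defined gap $p_j-p_{j+1}$ equals $\lim_n\nu_j(z^n)$. This is at least $\nu_j(z)$, since each run of $z$ is eventually a run of $z^n$. If $z$ is finite, then eventually $z^n=z$, so equality holds. Thus $(p,z)\in\Omega'$.

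Conversely, let $(p,z)\in\Omega'\setminus\Omega_0$. If $z$ is finite, then $p=\pm\boldsymbol\infty$ and $(p,z)=\lim_n z\Delta^{\pm n}o$.

If $z$ is infinite, take integers $T\ge N\ge1$. Form $q\in\mathbb Z^\ell$ from $p$ by replacing each $p_j=+\infty$ with $(\ell+1-j)T$ and each $p_j=-\infty$ with $-jT$. Each gap of $q$ either equals the corresponding gap of $p$ or tends to $+\infty$ with $T$. So we can choose $T$ with $q_j-q_{j+1}\ge\nu_j(u_N)$ for all $j$. Append runs to $u_N$ until all these inequalities are equalities, starting each new run by repeating the preceding letter. This gives a point of $\Omega_0$, and these points tend to $(p,z)$ as $N\to\infty$. ∎

## 3. The first-letter lemma

By (1) and (2), acting on $(p,z)$ by $x^{-1}$ adds to $p$ an integer vector $\phi(x,z)$ that is independent of $p$ and locally constant in $z$. For $c\in\mathbb Z$, the function $t\mapsto|t+c|-|t|$ extends continuously to $\overline{\mathbb Z}$, with value $\pm c$ at $\pm\infty$. Hence
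$$\psi_{(p,z)}(x)=\sum_{j=1}^{\ell}\big(|p_j+\phi_j(x,z)|-|p_j|\big)\tag{4}$$
defines a continuous map $\psi:\Omega'\to\mathbb Z^G$. For finite $z$ we have $\phi(x,z)=\pi(x^{-1}z)-\pi(z)$, so this is Walsh's map.

On $\Omega_0$ the formula reads
$$\psi_{yo}(x)=\|\pi(x^{-1}y)\|-\|\pi(y)\|.\tag{5}$$
It follows that
$$\psi_{g\omega}(x)=\psi_\omega(g^{-1}x)-\psi_\omega(g^{-1})\qquad(g,x\in G)\tag{6}$$
for $\omega\in\Omega_0$, and then for all $\omega\in\Omega'$ by continuity.

**Lemma 3.** *Let $\omega=(p,z)\in\Omega'$.*

1. *If $z$ begins with $s_i$, then at least one of $\psi_\omega(s_i)$ and $\psi_\omega(s_{i-1}^{-1})$ equals $-1$.*
2. *If $z$ does not begin with $s_i$, and $p_1\ge0\ge p_\ell$, then both equal $+1$.*

*Proof.* In the first case, let $j$ be the length of the first run of $z$. Then $s_i^{-1}$ subtracts $\varepsilon_j$ and $s_{i-1}$ adds $\varepsilon_{j+1}$. Since $\nu_j(z)\ge1$, we cannot have $p_j\le0\le p_{j+1}$. If $p_j>0$ then $\psi_\omega(s_i)=-1$, and if $p_{j+1}<0$ then $\psi_\omega(s_{i-1}^{-1})=-1$.

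In the second case, $s_i^{-1}$ lowers $p_\ell\le0$ by one and $s_{i-1}$ raises $p_1\ge0$ by one. ∎

**Corollary 4.** *We have $d(e,y)=\|\pi(y)\|$ for all $y\in G$. Hence $\psi_{yo}=h_y$.*

*Proof.* Each generator changes one coordinate by one, so $\|\pi(y)\|\le d(e,y)$. We prove the reverse inequality by induction on $\|\pi(y)\|$. If the word of $y$ is empty, then $y=\Delta^r$ and $d(e,y)\le\ell|r|=\|\pi(y)\|$. Otherwise Lemma 3 and (5) give $s\in\{s_i^{\pm1}\}$ with $\|\pi(s^{-1}y)\|=\|\pi(y)\|-1$, and induction applies. The last assertion now follows from (5). ∎

## 4. Proof of (a)

The map $\psi$ is continuous on the compact set $\Omega'=\overline{\Omega_0}$ and sends $\Omega_0$ onto $\{h_y\}$. Its image is therefore $\mathcal M$.

If $p=\pm\boldsymbol\infty$, then $\psi_{(p,z)}(x)=\pm\sum_j\phi_j(x,z)$. By (1) and (2) this sum is the exponent sum of $x^{-1}$, which does not depend on $z$. So $\psi$ descends to a continuous surjection $\Omega\to\mathcal M$. Since $\Omega$ is compact and $\mathcal M$ is Hausdorff, it remains to prove injectivity.

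For $t\in\mathbb Z$ we have $\phi(\Delta^t,z)=-t\mathbf 1$, and so
$$\psi_{(p,z)}(\Delta^{t+1})-\psi_{(p,z)}(\Delta^t)=\ell-2\,\#\{j:p_j>t\}.$$
As $p$ is non-increasing, the function $\psi_{(p,z)}$ determines $p$.

Suppose now that $\psi_{(p,z)}=\psi_{(p,z')}$ with $p\ne\pm\boldsymbol\infty$ and $z\ne z'$. By (6) we may translate both points by any element of $G$. They will still have the same function, and hence the same vector.

First translate by $u^{-1}$, where $u$ is the longest common prefix of $z$ and $z'$. By (2), this deletes $u$ from both words. The new vector, still denoted $p$, is not $\pm\boldsymbol\infty$, so some integer $t$ satisfies $p_1\ge t\ge p_\ell$. Translate by $\Delta^{-t}$. Now $p_1\ge0\ge p_\ell$, and some $s_i$ begins exactly one of the two words. By Lemma 3 the two functions differ, a contradiction. ∎

## 5. Proof of (b) and (c)

Points of $\Omega_0$ are isolated, so they are not limits of geodesic rays. Points with $p=\pm\boldsymbol\infty$ are vacuously tight. They are also Busemann points: they are the limits of $h_{\Delta^{\pm n}}$, and the powers of $\Delta$ lie on a geodesic because $d(e,\Delta^r)=\ell|r|$.

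It remains to treat $\omega=(p,z)\in\Omega'$ with $z$ infinite and $p\ne\pm\boldsymbol\infty$. For such a point, (a) shows that $h_{y_n}\to\psi_\omega$ if and only if $y_no\to\omega$ in $X$.

**If an edge path converges to $\omega$, then $\omega$ is tight.** Let $x=v\Delta^r$ have word $v$. Then $xs_i=vs\Delta^r$, where $s=\tau^r(s_i)$. Either $vs\in Z$, or $s$ completes the last run of $v$ to $\Delta$. So along any edge of the Cayley graph, the word of one endpoint is obtained from the word of the other by deleting its last letter or its last run.

Let $(y_n)$ be an edge path with $y_no\to\omega$, and let $v_n$ be the word of $y_n$. Let $u_N^+$ be $u_N$ followed by the next letter of $z$. For large $N$, the word $v_0$ does not begin with $u_N^+$, but $v_n$ eventually does. Take the first $n$ such that $v_{n+1}$ begins with $u_N^+$.

Then $v_n$ is obtained from $v_{n+1}$ by deleting its last letter or last run. This deletion removes the last letter of $u_N^+$. It leaves $u_N$ intact, because that letter starts a new run. Hence $v_n=u_N$.

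Thus the path meets the coset $u_N\langle\Delta\rangle$ for every large $N$. These cosets are distinct, so the meeting times tend to infinity. At those times the gaps are $\nu_j(u_N)$. Every defined gap $p_j-p_{j+1}$ therefore equals $\lim_N\nu_j(u_N)=\nu_j(z)$.

**If $\omega$ is tight, then a geodesic ray converges to $\omega$.** Put $x_N=u_N\Delta^{r_N}$ and $q^N=\pi(x_N)$. The gaps of $q^N$ are the $\nu_j(u_N)$, and by choosing $r_N$ we can prescribe one coordinate.

- If $p$ has a finite coordinate, fix one, $p_c$, and take $q^N_c=p_c$.
- Otherwise $p_c=+\infty$ and $p_{c+1}=-\infty$ for some $c$, and tightness gives $\nu_c(z)=\infty$. Take $q^N_c=\lceil\nu_c(u_N)/2\rceil$, so that $q^N_{c+1}=-\lfloor\nu_c(u_N)/2\rfloor$.

Every coordinate $q_j^N$ then tends monotonically to $p_j$. To see this, work leftwards from $c$. If $q^N_{j+1}$ is non-decreasing with limit $p_{j+1}$, then $q_j^N=q^N_{j+1}+\nu_j(u_N)$ is non-decreasing with limit $p_{j+1}+\nu_j(z)$. This limit is $p_j$, by tightness if $p_{j+1}$ is finite, and because both are $+\infty$ otherwise. The symmetric argument works rightwards, starting from $c$ in the first case and from $c+1$ in the second. In particular, $x_No\to\omega$.

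For $M\le N$ we have $x_M^{-1}x_N=\Delta^{-r_M}v\Delta^{r_N}$, where $v$ consists of the runs of $z$ numbered $M+1$ to $N$. Lemma 1 gives $\pi(x_M^{-1}x_N)=q^N-q^M$, so
$$d(x_M,x_N)=\|q^N-q^M\|.$$
Since every coordinate is monotone, $d(x_0,x_N)=\sum_{n<N}d(x_n,x_{n+1})$. The $x_N$ are distinct, so joining consecutive ones by geodesics gives a geodesic ray. Its limit is $\psi_\omega$. This proves (b).

**Part (c).** If $\ell=2$, every infinite $z\in Z$ has $\nu_1(z)=\infty$, so every point of $\Omega'$ is tight. If $\ell\ge3$, take $p=(+\infty,1,0,\dots,0)$ and $z=s_1s_1s_1\cdots$. This point lies in $\Omega'\setminus\Omega_0$. It is not tight, because $p_2-p_3=1$ while $\nu_2(z)=0$. ∎

## Appendix: geodesics for the dual generators

The theorem is now proved. For completeness, we note that the remaining results of [8], on dual geodesics, also follow from (1), (2) and Corollary 4.

Take $G=G(k,2)$ and apply the letters of a word to $o$ from right to left. The word is geodesic exactly when $p_1$ and $p_2$ both vary monotonically. So all positive words and all negative words are geodesic.

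Since $p_1\ge p_2$, a word containing both signs is geodesic exactly when every step adds $\varepsilon_1$ or subtracts $\varepsilon_2$. The first step always does so. After such a step by $s_i$ or by $s_{i-1}^{-1}$, the current word begins with $s_i$, and the next step fails exactly when its letter is $s_{i-1}$ or $s_i^{-1}$. The condition is therefore that no two consecutive letters have product $e$, $\Delta$ or $\Delta^{-1}$. This is Walsh's criterion.

Of the words of length $n\ge1$, exactly $2k(2k-2)^{n-1}$ satisfy this condition, and $2k(k-1)^{n-1}$ of those have only one sign. Adding the $2k^n$ words of one sign and removing the overlap gives the geodesic growth series
$$1+\frac{2kx}{1-kx}+\frac{2kx}{1-2(k-1)x}-\frac{2kx}{1-(k-1)x}
=\frac{1+(3-2k)x+(k^2-3k+2)x^2-2k(k-1)x^3}{(1-kx)(1-2(k-1)x)(1-(k-1)x)}.$$

## References

[1] M. Akian, S. Gaubert and C. Walsh, *The max-plus Martin boundary*, arXiv:math/0412408.

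[2] M. Calvez, O. Garnier, J. González-Meneses and B. Wiest, *Conjugacy invariants and rigidity in Garside groups: a uniformity phenomenon*, arXiv:2509.01361.

[3] S. B. Fordham, *Minimal length elements of Thompson's group $F$*, Geom. Dedicata 99 (2003), 179–220.

[4] F. A. Garside, *The braid group and other groups*, Quart. J. Math. Oxford 20 (1969), 235–254.

[5] J. Mairesse and F. Mathéus, *Growth series for Artin groups of dihedral type*, Internat. J. Algebra Comput. 16 (2006), 1087–1107.

[6] M. A. Rieffel, *Group $C^*$-algebras as compact quantum metric spaces*, Doc. Math. 7 (2002), 605–651.

[7] B. L. van der Waerden, *Free products of groups*, Amer. J. Math. 70 (1948), 527–528.

[8] C. Walsh, *Busemann points of Artin groups of dihedral type*, arXiv:0705.1485 (2007).

[9] C. Webster and A. Winchester, *Busemann points of infinite graphs*, Trans. Amer. Math. Soc. 358 (2006), 4209–4224.
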